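\PassOptionsToPackage{dvipsnames}{xcolor}
\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,xcolor,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\EM}[1]{{\it\textcolor{Maroon}{#1}}}
\newcommand{\B}{\{0,1\}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}

\title{Interaction graphs of isomorphic Boolean networks:\\ almost every permutation is almost universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Boolean network is a function $f:\B^n\to\B^n$, and its interaction graph has an arc from $j$ to $i$ when $f_i$ depends on input $j$. How much does this digraph reveal about the limit cycles of $f$? We show that, typically, it reveals nothing over an exponentially wide range. There is $\varepsilon>0$ such that almost every digraph on $n$ vertices produces, up to isomorphism, \emph{all} the permutations of $\B^n$ with at most $2^{\varepsilon n}$ cycles. It also produces every list of at most $2^{\varepsilon n}$ limit cycle lengths with sum at most $2^n-2^{(1-\varepsilon)n}$. Bridoux, Picard Marchetto and Richard asked whether some Boolean network is almost universal, that is, produced by almost all digraphs. It follows from our result that almost every permutation is. The same construction realizes every permutation with $r$ cycles with in-degree $O(\log(rn))$, and we deduce that the least in-degree needed for a random permutation is $\Theta(\log n)$.
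\end{abstract}

\section{Introduction}

A \EM{Boolean network} with $n$ components is a function
\[
f:\B^n\to\B^n,\quad x\mapsto (f_1(x),\dots,f_n(x)),
\]
regarded as a dynamical system. We write \EM{$F(n)$} for the set of these functions. Every orbit of $f$ ends in a \EM{limit cycle}, fixed points being the limit cycles of length one. Two networks $f,h$ are \EM{isomorphic}, written $f\sim h$, if $h=\pi\circ f\circ\pi^{-1}$ for some permutation $\pi$ of $\B^n$. When $f$ and $h$ are permutations, this just means that they have the same cycle lengths.

\medskip
The \EM{interaction graph} $G(f)$ has vertex set $[n]=\{1,\dots,n\}$ and an arc from $j$ to $i$ whenever $f_i$ depends on input $j$; loops are allowed. In models of gene regulation this digraph is usually the best known piece of data, and the limit cycles are what one hopes to predict. Much of the theory therefore studies the constraints that $G(f)$ puts on the dynamics; see the survey \cite{G20}. The limits of this approach are measured by the set
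\[
\G(f)=\{G(h)\mid h\in F(n),\ h\sim f\},
\]
whose members are said to \EM{produce} $f$.

\medskip
Bridoux, Perrot, Picard Marchetto and Richard \cite{BPPR} proved that, for $n\geq5$, the complete digraph produces every network other than the identity and the constants. So this one digraph says nothing about the dynamics. In the other direction, Bridoux, Picard Marchetto and Richard \cite{BPR} looked for networks that are \EM{almost universal}, meaning that $|\G(f)|/2^{n^2}\to1$ as $n\to\infty$. They constructed some over every alphabet with at least three letters. In the Boolean case their best construction reaches a proportion of about $2^{1-2n}$ of the digraphs, and their main open problem, already raised in \cite{PR}, is whether an almost universal Boolean network exists.

\medskip
We prove that a typical digraph behaves like the complete digraph on a very large class of dynamics.

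\begin{theorem}\label{thm:perm}
There is $\varepsilon>0$ such that almost all digraphs $G$ on $[n]$ have the following property: $G$ produces every permutation in $F(n)$ with at most $2^{\varepsilon n}$ cycles.
\end{theorem}

A random permutation of $\B^n$ has only about $n\ln 2$ cycles. So almost universal Boolean networks exist, and among reversible networks they are the rule. Without reversibility they are the exception.

\begin{theorem}\label{thm:typical}
If $f$ is a uniformly random permutation of $\B^n$, then $|\G(f)|/2^{n^2}\to1$ in probability. If $f$ is a uniformly random member of $F(n)$, then $|\G(f)|/2^{n^2}\to0$ in probability.
\end{theorem}

Theorem~\ref{thm:perm} is a case of our main result, which allows any constant arc density and does not require reversibility. Let \EM{$\D(n,p)$} be the random digraph on $[n]$ containing each of the $n^2$ possible arcs independently with probability $p$.

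\begin{theorem}\label{thm:main}
For every $0<p<1$ there is $\varepsilon>0$ such that, with probability tending to $1$, the digraph $G=\D(n,p)$ has the following property. Let $\ell_1,\dots,\ell_r$ be any positive integers such that
\[
1\leq r\leq 2^{\varepsilon n}\qquad\text{and}\qquad \sum_{i=1}^r\ell_i=2^n\quad\text{or}\quad \sum_{i=1}^r\ell_i\leq 2^n-2^{(1-\varepsilon)n}.
\]
Then some $f\in F(n)$ with $G(f)=G$ has exactly $r$ limit cycles, of lengths $\ell_1,\dots,\ell_r$.
\end{theorem}

Some restrictions of this kind are needed. The identity, with its $2^n$ cycles, is produced by a single digraph. Also, a network with exactly $2^n-1$ periodic points has a vertex of in-degree $n$ \cite{ABG,ZA}. Theorem~\ref{thm:main} contrasts with the worst case: Bridoux, Gadouleau, Kutner and Richard \cite{BGKR} proved that it is NEXPTIME-complete to decide if a given digraph carries a network with, for instance, a unique limit cycle of a fixed length.

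\medskip
The construction also applies to sparse digraphs. Let \EM{$\deg(f)$} be the smallest maximum in-degree of a digraph in $\G(f)$. Aracena et al.~\cite{ABG} asked which dynamics have small degree. They showed that a fixed point together with a cycle of length $2^n-1$ needs only degree $2$, and that one prescribed cycle length can be obtained with a shift register, in which one vertex may have in-degree $n$. We can prescribe all the cycle lengths at once.

\begin{theorem}\label{thm:degree}
For $n\geq 2$, every permutation $f\in F(n)$ with $r$ cycles satisfies $\deg(f)=O(\log(rn))$. Almost all permutations $f\in F(n)$ satisfy $\log n-2\leq\deg(f)=O(\log n)$.
\end{theorem}

The proofs turn the digraph into a small programmable machine. The states rotate along a few cycles of the digraph. One of these cycles is a clock, which a few vertices use as a pointer into a list of reversible instructions. This controls the return map of the clock, and hence the long limit cycles. Three more devices are needed. A second regime, in which the clock is stopped, holds the short limit cycles and adjusts the lengths of the long ones. A linear map over $\F_3$ corrects the sign of the permutation. Finally, a conjugation makes every remaining arc effective.

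\medskip
Several ingredients come from earlier work. Chakraborty, Das, Kouck\'y and Saurabh \cite{CDKS} used a counter as a pointer into a list of instructions to build quasi-Gray codes. The sign of the permutation is an obstacle in their binary case, and again in \cite{ABG}. Section~\ref{sec:circuits} adapts standard techniques for reversible circuits \cite{BBC,SPMH}, and our clock is obtained by the classical cycle-joining method \cite{F82}. Perturbing a shift on pairwise incompatible subcubes is the idea behind the construction of permutations in \cite{G18,BPR}; there the perturbation is not required to preserve the isomorphism class.

\medskip
Section~\ref{sec:def} fixes notation, and Section~\ref{sec:circuits} contains a lemma on reversible circuits. The machine is built in Section~\ref{sec:frame}. Theorems~\ref{thm:perm} and~\ref{thm:main} are proved in Section~\ref{sec:random}, and Theorems~\ref{thm:typical} and~\ref{thm:degree} in Section~\ref{sec:degree}. Section~\ref{sec:conclu} lists some open questions.

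\section{Basic definitions}\label{sec:def}

For a finite set $I$, the elements of $\B^I$ are \EM{configurations} and those of $I$ are \EM{cells}. The restriction of $x$ to $J\subseteq I$ is $x_J$, and the \EM{weight} of $x$ is its number of ones. The configuration with a single one, in cell $i$, is $e_i$, and configurations are added modulo $2$. Products of maps are compositions, applied from right to left. An \EM{edge transposition} exchanges two configurations that differ in one cell.

\medskip
We write \EM{$N(i)$} for the set of in-neighbors of a vertex $i$ in the digraph $G$ under consideration. Thus $G(h)\subseteq G$ means that each $h_i$ depends only on cells in $N(i)$. Logarithms are in base $2$, and \EM{w.h.p.} means with probability tending to $1$ as $n\to\infty$. Implied constants are absolute, except in Section~\ref{sec:random}, where they may depend on the parameters fixed there.

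\medskip
The \EM{de Bruijn graph} of order $b$ has vertex set $\B^b$, with arcs from $(w_0,\dots,w_{b-1})$ to $(0,w_1,\dots,w_{b-1})$ rotated by one position and to $(1,w_1,\dots,w_{b-1})$ rotated by one position. We use two known results.

\begin{theorem}[\cite{L71}]\label{thm:lempel}
The de Bruijn graph of order $b$ has a cycle of each length $1,\dots,2^b$.
\end{theorem}

\begin{theorem}[\cite{BGT}]\label{thm:benes}
Every permutation of $\B^b$ is a product of at most $2b-1$ permutations, each of which modifies only one cell.
\end{theorem}

\section{Reversible circuits}\label{sec:circuits}

Our machine has no spare memory, so it must compute in place. On the other hand, it can evaluate arbitrary functions of a small set of cells $V$. This section describes what can be done in such a model.

\medskip
Let $Y$ be a set of cells with $4\leq|Y|\leq n$, and let $V\subseteq Y$. A \EM{block} is a non-empty subset of $Y$ that is contained in $V$ or has at most two cells. An \EM{operation} is given by pairwise disjoint blocks $B_0,\dots,B_b$ with $b\geq 0$, a permutation $g$ of $\B^{B_0}$, and \EM{conditions} $\phi_j:\B^{B_j}\to\B$ for $1\leq j\leq b$. It applies $g$ to $y_{B_0}$ if all the conditions take the value $1$ at $y$, and does nothing otherwise.

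\medskip
The \EM{cost} of a permutation of $\B^Y$ is the least number of operations of which it is the product. A permutation and its inverse have the same cost. Edge transpositions and exchanges of two cells have cost $1$. Any transposition is a product of an odd number, less than $2n$, of edge transpositions, so its cost is less than $2n$.

\medskip
A \EM{gate} is a map $y\mapsto y+\phi(y)e_i$, where $\phi$ does not depend on cell $i$ and depends on at most four cells outside $V$.

\begin{lemma}\label{lem:circuit}
An even permutation of $\B^Y$ of cost $q$ is a product of $O(qn^5)$ gates.
\end{lemma}

\begin{proof}
A \EM{flip} is an operation of the form $y\mapsto y+\phi_1\cdots\phi_b\,e_i$, so that $B_0=\{i\}$. It is \EM{loose} if some cell, called \EM{idle}, lies in none of its blocks. Loose flips are even.

\begin{itemize}
\item[(1)] {\em A loose flip is a product of at most $4n^2$ gates.}

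If $b\leq2$ it is a gate. Otherwise, let $j$ be an idle cell and write $\phi_1\cdots\phi_b=\phi'\phi''$, where $\phi'$ gathers $\lfloor b/2\rfloor+1$ of the conditions. Let $g_1$ add $\phi'$ to cell $j$, and let $g_2$ add $y_j\phi''$ to cell $i$. Then our flip is $(g_2g_1)^2$. Both $g_1$ and $g_2$ are loose flips: cell $i$ is idle for $g_1$, and the cells in the blocks of $\phi'$ are idle for $g_2$. Each has at most $\lfloor b/2\rfloor+1$ conditions, so $b-2$ is at least halved. The recursion thus has depth at most $\log n+1$, which proves (1).

\item[(2)] {\em A flip is a product of at most $n$ loose flips and at most one transposition.}

We may assume that the flip is not loose. Write $\phi_j=\mu_j+\phi_j'$, where $\mu_j$ is the term of degree $|B_j|$ of the multilinear polynomial of $\phi_j$ over $\F_2$. Then $\phi'_j$ is a sum of $|B_j|$ functions, each of which ignores a cell of $B_j$. Moreover,
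\[
\phi_1\cdots\phi_b=\mu_1\cdots\mu_b+\sum_{j=1}^b\phi_1\cdots\phi_{j-1}\,\phi_j'\,\mu_{j+1}\cdots\mu_b.
\]
Adding the first term to cell $i$ is the identity or an edge transposition. The sum gives at most $n$ loose flips. This proves (2).

\item[(3)] {\em The product of two edge transpositions is a product of $O(n)$ loose flips.}

If the two edges are opposite sides of a square, the product is a loose flip. By chaining, $n$ loose flips suffice for two parallel edges. It remains to treat transpositions $t_1,t_2$ whose edges share exactly one endpoint. Pick two cells $j_1,j_2$ different from the directions of these edges, and let $t_1',t_2'$ be the translates of $t_1,t_2$ by $e_{j_1},e_{j_2}$ respectively. Each of $t_1',t_2'$ commutes with the three other transpositions, and $t_2t_1$ has order $3$. Hence $t_1t_2=\big((t_2t_2')(t_1t_1')\big)^2$, a product of four loose flips. This proves (3).
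\end{itemize}

By Theorem~\ref{thm:benes}, an operation is a product of at most $2n$ flips. By (2), our permutation is then a product of $O(qn^2)$ loose flips and $O(qn)$ transpositions. Conjugates of transpositions are transpositions, so all the transpositions can be moved to one end of the product. Their number is even, because the permutation is even. Their product is therefore a product of an even number, $O(qn^2)$, of edge transpositions. We conclude with (3) and (1).
\end{proof}

\section{Prescribing the limit cycles}\label{sec:frame}

In this section we obtain the required limit cycles with a network $h$ such that $G(h)\subseteq G$, whenever $G$ contains a certain spanning structure. Equality $G(h)=G$ is the subject of Section~\ref{sec:random}.

\subsection{Frames}

Let $G$ be a digraph on $[n]$, let $2\leq k\leq n/20$ be an integer, and let $0<\delta\leq1$. Consider a partition of $[n]$ into a set $U$ of five vertices and four cyclically indexed sets
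\[
C=\{C_0,\dots,C_{k-1}\},\quad A=\{A_0,\dots,A_{2k-1}\},\quad W=\{W_0,\dots,W_{3k-1}\},\quad Z=\{Z_0,Z_1,\dots\}.
\]
Let $\sigma$ be the permutation of $[n]$ that fixes each vertex of $U$ and increases all the indices by one. We set
\[
V=A\cup W,\qquad Y=[n]\setminus C,\qquad H=U\cup\{C_0,A_0,W_0,Z_0\},
\]
and we call $H$ the \EM{head}. Let $m\geq3$ be odd, with $2m+1<|Z|$. The \EM{sites} are the pairs $O_j=\{Z_{2j-1},Z_{2j}\}$ for $j\in[m]$; we write $O$ for their union, and $O_0=O_m$. For odd $i<2k$ and for $j\in[m]$, let
\[
K_i=(N(A_{i+1})\cap C)\setminus\{C_0\},\qquad P_j=(N(Z_{2j})\cap N(Z_{2j+1}))\setminus O.
\]
These data form a \EM{$(k,\delta)$-frame} of $G$ if the following conditions hold.
\begin{itemize}
\item[(F1)] $i\in N(\sigma(i))$ for all $i\in[n]$.
\item[(F2)] $C\cup V\cup H\subseteq N(\sigma(i))$ for all $i\in H$.
\item[(F3)] $A_{i-1},A_{i+1}\in N(A_{i+1})$ for all odd $i$.
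\item[(F4)] $O_{j-1}\cup O_j\subseteq N(Z_{2j})\cap N(Z_{2j+1})$ for all $j\in[m]$.
\item[(F5)] All the sets $K_i$ and $P_j\cap C$ have size at least $\delta k$, and $P_1\cup\dots\cup P_m=[n]\setminus O$.
\end{itemize}

A configuration is written $x=(c,y)$, where $c=x_C$ is the \EM{clock value} and $y=x_Y$ is the \EM{data}. We write $y=(u,v,z)$ and $v=(a,w)$ for the restrictions to $U,V,Z,A,W$, with $c_i$ the state of $C_i$, and so on. We read $u$ as an integer between $0$ and $31$, and we put $e=e_{C_0}\in\B^C$. The \EM{shift} $S$ is defined by $(Sx)_{\sigma(i)}=x_i$. It also acts on $c$, $y$, $a$, $w$ and $z$ separately. Costs and gates refer to the sets $Y$ and $V$ just defined.

\medskip
A clock value is \EM{busy} if it is identically $0$ on some $K_i$ or identically $1$ on some $P_j\cap C$. There are at most $n2^{(1-\delta)k}$ busy values, and they include $0$, $e$ and $1^k$. For later use, we set aside some other clock values, on which the network will be just the shift. A set $Q\subseteq\B^C$ is \EM{reservable} if:
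\begin{itemize}
\item[(Q1)] $|Q|\leq2^{(1-\delta/2)k}$ and $Q$ contains no busy value;
\item[(Q2)] every $c\in\B^C$ of weight at least $2$ has a rotation $c'=S^tc$ with $c'_0=1$ and $c',c'+e\notin Q$.
\end{itemize}
The empty set is reservable. A network $h$ \EM{respects} $Q$ if $h^{-1}(Sx)=\{x\}$ whenever $x_C\in Q$.

\begin{proposition}\label{pro:machine}
There is an absolute constant $\kappa\geq 2$ with the following property. Suppose that $G$ has a $(k,\delta)$-frame with $\delta k\geq\kappa\log n$, and let $Q$ be reservable. Let $\ell_1,\dots,\ell_r$ be positive integers, with $1\leq r<\lfloor2^{k/2}\rfloor$, whose sum is $2^n$ or at most $2^n-2^{n-k}$. Then some $h\in F(n)$ with $G(h)\subseteq G$ respects $Q$ and has exactly $r$ limit cycles, of lengths $\ell_1,\dots,\ell_r$.
\end{proposition}

The rest of the section proves this proposition. We take $\kappa$ large, which forces $n$ and $k$ to be large, and we set
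\[
R=\lfloor2^{k/2}\rfloor,\qquad T=2^k-1.
\]
If the $\ell_i$ sum to $2^n$, we put a largest one last. Otherwise we append the \EM{extra term} $2^n-\sum_i\ell_i$. In both cases we get a list of at most $R$ terms with sum $2^n$, whose last term is at least $2^{n-k}$. A term is \EM{short} if it is at most $2^{3k}$, and \EM{long} otherwise. The long terms are denoted $L_1,\dots,L_t$, where $L_t$ is the last term of the list. We first construct a permutation whose cycle lengths are given by this list, and then destroy the extra cycle if there is one.

\subsection{The clock}

\begin{lemma}\label{lem:clock}
There is a permutation $\theta$ of $\B^C$, of the form $\theta(c)=S(c+\eta(c)e)$ with $\eta(c)\in\B$, which fixes $0$, permutes the $T$ other values cyclically, and agrees with $S$ on $Q\cup\{e\}$.
\end{lemma}

\begin{proof}
In each cycle of $S$ of weight at least $2$, choose $c'$ as in (Q2). Let $\theta$ be $S$ composed on the right with the transpositions of the pairs $\{c',c'+e\}$. These pairs are disjoint and avoid $Q\cup\{0,e\}$. Introduce them by increasing weight of $c'$. There is a single cycle of $S$ of weight $1$. Each new transposition joins a cycle of $S$ that is still untouched to the cycle built so far, which contains all the non-zero values of smaller weight.
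\end{proof}

We write $c^i=\theta^i(e)$, so that $c^0,\dots,c^{T-1}$ are the non-zero clock values.

\subsection{Short cycles}

For a clock value $c$, let $\lambda_c$ be the permutation of the data that adds $a_{i-1}+a_{i+1}$ to $a_i$ for each odd $i$ such that $c$ is identically $0$ on $K_i$. It has cost at most $1$, it is the identity unless $c$ is busy, and $\lambda_e=\lambda_0$. If $a_i=a_{i-1}$ for all odd $i$, then $S\lambda_0$ leaves $a$ unchanged. There are $2^k\geq R$ such words $a$, so we can give each short term its own word $a$, called its \EM{label}.

\medskip
For each short term, Theorem~\ref{thm:lempel} gives a cycle of that length in the de Bruijn graph on $\B^W$, whose arcs go from $w$ to $Sw$ and to $S(w+e_{W_0})$. If both $w$ and $w+e_{W_0}$ are on this cycle, their successors are distinct, so they use arcs of the same kind. The cycle is thus a cycle of the permutation $w\mapsto S(w+\psi_a(w)e_{W_0})$, for some function $\psi_a$ that does not depend on $w_0$; here $a$ is the label of the term. Put $\psi_a=0$ when $a$ is not a label.

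\medskip
Let $\psi$ add $\psi_a(w)$ to $w_0$, and let $\mu$ exchange the values $u=1$ and $u=2$. The \EM{side map} is the permutation $s=S\lambda_0\psi\mu$ of $\B^Y$. It has the form
\[
s(u,v,z)=(\mu(u),s'(v),Sz).
\]
By construction $s'$ has disjoint cycles whose lengths are the short terms. Let $E\subseteq\B^V$ be their union. The \EM{exit set} is
\[
D=\B^Y\setminus\big(\{u=1\}\cup\{u=0,\ v\in E,\ z_0=0\}\big).
\]
For $y\in D$, let $\tau(y)$ be the least $i\geq1$ with $s^i(y)\in D$. For $y\notin D$, let $\tau(y)=0$. Then $s_D(y)=s^{\tau(y)}(y)$ defines a permutation of $\B^Y$.

\begin{lemma}\label{lem:side}
The cycles of $s$ that avoid $D$ are those in $\{0\}\times E\times\{0\}$, and their lengths are the short terms. We have $\tau\leq n$, with $\tau=0$ when $u=1$ and $\tau=1$ when $u\geq3$. Both $s$ and $s_D$ have cost $O(n^2)$.
\end{lemma}

\begin{proof}
If $u=1$ then $s(y)\in D$, and if $u=2$ then $\tau=2$. If $u\geq3$, or if $u=0$ and $v\notin E$, then $\tau=1$. If $u=0$ and $v\in E$, the orbit meets $D$ exactly when a one of $z$ reaches $Z_0$. This gives all the statements except the costs.

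\medskip
A power of $s'\times S$ is one operation on $V$ and at most $n$ exchanges of cells of $Z$. This remains true if it is applied only for a given value of $u$, and only for $v\notin E$. This handles $s$, and it handles $s_D$ outside the invariant set $\{u=0,\ v\in E,\ z_0=1\}$.

\medskip
On that set, consider the word $\zeta=z_{-1}z_{-2}\cdots z_1$. If $\zeta=0^{i-1}1\xi$, then $\tau=i$, and $s_D$ replaces $v$ by $s'^{\,i}(v)$ and $\zeta$ by $\xi10^{i-1}$. If $\zeta$ is zero, then $\tau=|Z|$ and $\zeta$ is unchanged. The change of $v$ takes one operation for each value of $\tau$. To change $\zeta$, we first reverse, for each $i$, the suffix $\xi$ on the condition that $\zeta$ begins with $0^{i-1}1$. We then reverse the whole of $\zeta$. This takes $O(n^2)$ conditional exchanges of two cells.
\end{proof}

\subsection{An odd permutation}

A site is \EM{live} if its value is not $11$, and we identify its three other values with the elements of $\F_3$. \EM{Link} $j$ is \EM{on} at $x=(c,y)$ if $x$ is identically $1$ on $P_j$ and both $O_{j-1}$ and $O_j$ are live. Let $\omega_c$ be the map on the data which, simultaneously for all the links $j$ that are on, adds the value of $O_{j-1}$ to that of $O_j$ in $\F_3$. It is the identity unless $c$ is busy, and $\omega_0=\omega_e=\id$.

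\begin{lemma}\label{lem:odd}
The map $\omega_c$ is a permutation of cost $O(n^2)$. It is odd if and only if $c=1^k$.
\end{lemma}

\begin{proof}
The additions change neither the cells outside $O$ nor the set of live sites, so they do not change the set of links that are on. The addition of a single link is a permutation of cost at most $2$. Its order divides $3$, so it is even. On a set where link $j$ is always off, $\omega_c$ can be performed one link at a time, in the cyclic order $j-1,j-2,\dots,j+1$. If $c\neq1^k$, then some link is always off by (F5), and we are done.

\medskip
Let $c=1^k$. List the conditions ``cell $i$ has state $1$'', for $i\in Y\setminus O$, and ``site $j$ is live'', for $j\in[m]$. Partition the data according to the first condition that fails. There are at most $n$ such parts. Each is preserved by the additions, is defined by conditions on disjoint blocks, and has a link that is always off. So the restriction of $\omega_c$ to each part, extended by the identity, is an even permutation of cost $O(m)$.

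\medskip
The data that satisfy all the conditions form a copy of $\F_3^m$ on which every link is on. There $\omega_c$ is linear, with determinant $1+(-1)^{m-1}=-1$. By Gaussian elimination, it is a product of $O(m^2)$ elementary transvections and the map that negates the first coordinate. Each factor has cost at most $2$. The transvections have order $3$, and the last factor consists of $3^{m-1}$ transpositions. So $\omega_c$ is an odd permutation.
\end{proof}

\subsection{The network}

A \EM{head permutation} is a permutation of the data that modifies only the cells of $H\cap Y$, and whose new values depend only on the cells of $V\cup(H\cap Y)$. A \EM{program} consists of a bit $\nu$ and of a head permutation $g_c$ for each clock value $c$ that is neither busy nor in $Q$. For the other clock values we put
\[
g_c=\begin{cases}
\lambda_0\psi\mu&\text{if }c\in\{0,e\},\\
\lambda_c\,\omega_c^{\nu}&\text{if $c$ is any other busy value},\\
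\id&\text{if }c\in Q.
\end{cases}
\]
Let $M_c=Sg_c$, so that $M_0=M_e=s$. The network defined by the program is
\[
h(c,y)=\begin{cases}
(\theta(c+e),\,M_c(y))&\text{if }c\in\{0,e\}\text{ and }y\in D,\\
(\theta(c),\,M_c(y))&\text{otherwise.}
\end{cases}
\]
We also put $M=M_{c^{T-1}}\cdots M_{c^2}M_{c^1}$. The \EM{duration} of $y$ is $\rho(y)=T+\tau(y)$, and the duration of a set of data is the sum of the durations of its elements.

\begin{lemma}\label{lem:network}
For every program, $h$ is a permutation that respects $Q$, and $G(h)\subseteq G$. It has one cycle for each short term, of that length. Its other cycles correspond bijectively to the cycles of $Mss_D$, and their lengths are the durations of the latter.
\end{lemma}

\begin{proof}
Since $M_0=M_e$, the map $h$ first exchanges $(0,y)$ and $(e,y)$ for all $y\in D$, and then applies the bijection $(c,y)\mapsto(\theta(c),M_c(y))$. So $h$ is a permutation. It agrees with $S$ when $c\in Q$, so it respects $Q$.

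\medskip
For each cell $i$, the function $h_{\sigma(i)}$ is the value of cell $i$ just before the shift. If $i\in H$, this value depends only on $C\cup V\cup H$. If $i=A_j$ with $j$ odd, the cell is modified only by $\lambda_c$, and its value depends only on $K_j\cup\{A_{j-1},A_j,A_{j+1}\}$. If $i\in O_j$, the cell is modified only by $\omega_c^\nu$, and its value depends only on $P_j\cup O_{j-1}\cup O_j$. No other cell is modified. By (F1)--(F4), $G(h)\subseteq G$.

\medskip
Start from $(e,y)$. If $y\notin D$, the next configuration is $(c^1,s(y))$. If $y\in D$, the orbit goes through $(0,s(y)),\dots,(0,s^{\tau(y)}(y))$ and then reaches $(c^1,ss_D(y))$. In both cases the clock first returns to $e$ after $\rho(y)$ steps, with data $Mss_D(y)$. An orbit that never has clock value $e$ has clock value $0$ throughout, and its data follow a cycle of $s$ that avoids $D$. Conversely, each such cycle of $s$ gives a cycle of $h$. We conclude with Lemma~\ref{lem:side}.
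\end{proof}

In particular, the duration of $\B^Y$ is $L_1+\dots+L_t$.

\subsection{Long cycles}

We now choose the permutation that $Mss_D$ should be. In this subsection we identify data with integers, taking $u$ as the most significant digits, then $v$, then $z$. Fix $v^\circ\in E$ if $E\neq\emptyset$, and put $v^\circ=0$ otherwise. Let $I$ be the interval $\{u=4,\ v=v^\circ\}$; it will be used to destroy the extra cycle.

\begin{lemma}\label{lem:long}
There is a permutation $\Phi$ of $\B^Y$, of cost $O(Rn)$, whose cycles $Y_1,\dots,Y_t$ have durations $L_1,\dots,L_t$. Moreover, $0\in Y_1$, $I\subseteq Y_t$, and $\Phi$ maps each element of $I$ but the last to the next integer.
\end{lemma}

\begin{proof}
Let $B=T+n$, so that $\rho\leq B\leq2^{k+1}$. Let $I_0$ and $I_1$ consist of the first $RB$ integers with $u=1$ and with $u=3$ respectively. Their elements have durations $T$ and $T+1$ respectively. The duration of $I_0\cup I_1\cup I$ is at most $2^k(2RB+2^{|Z|})<2^{n-k}\leq L_t$. Hence the set of the other integers, called the pool, has duration more than $L_1+\dots+L_{t-1}$.

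\medskip
We build $Y_j$ for $j=1,\dots,t-1$ in turn. Note that $L_j>2^{3k}\geq BT+B$. Take the longest initial segment of the unused part of the pool whose duration is at most $L_j-BT$. This segment is non-empty and does not exhaust the pool. So its duration is $L_j-BT-b$ for some $0\leq b<B$. Add to it the next $b$ unused elements of $I_1$ and the next $B-b$ unused elements of $I_0$. The resulting set $Y_j$ has duration exactly $L_j$. Finally, let $Y_t$ be everything that is left; its duration is $L_t$.

\medskip
Let $\Phi$ run through each $Y_j$ cyclically, in increasing order. Altogether the $Y_j$ consist of $O(R)$ intervals, so $\Phi$ is the product of the increment modulo $2^{|Y|}$ and $O(R)$ transpositions. The increment has cost at most $n$, with one operation per digit. The lemma follows.
\end{proof}

\subsection{The program}

The maps applied at the busy clock values are outside our control. They are rare, so the program has enough time to undo them.

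\begin{lemma}\label{lem:program}
There is a program for which $Mss_D=\Phi$.
\end{lemma}

\begin{proof}
Let $q=3n2^{(1-\delta/2)k}$. This is at least the sum of $R$, $|Q|$ and the number of busy values, and
\[
T/q\geq n^{\kappa/2-1}/6.
\]
Each power of $S$ acts on the data as a product of at most $n$ exchanges of two cells, and these are even. The maps $\lambda_c$ and the head permutations neither read nor modify $Z_1$, so they are even too. By Lemma~\ref{lem:odd}, a factor $M_{c^i}$ of $M$ is odd exactly when $c^i=1^k$ and $\nu=1$. We choose $\nu$ so that $M$ has the same sign as $\Phi s_D^{-1}s^{-1}$.

\medskip
Let $L=|A||W||Z|\leq n^3$, so that $S^L$ is the identity on the data. In the sequence $c^1,\dots,c^{T-1}$, take the longer of the two sides of $1^k$. In it, select at least $T/(3n^3)$ successive \EM{rounds}, each made of $L$ consecutive clock values. A round is \EM{blocked} if it contains a busy value or a value of $Q$, and \EM{free} otherwise. At most $q$ rounds are blocked. Outside the free rounds, all the head permutations of the program are taken to be the identity.

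\medskip
Write $M=M''M^*M'$, where $M^*$ is the product over the rounds. We need $M^*$ to be equal to
\[
\Psi=M''^{-1}\,\Phi s_D^{-1}s^{-1}\,M'^{-1}.
\]
By the choice of $\nu$, the permutation $\Psi$ is even. The maps $M'$ and $M''$ involve at most $q$ non-trivial $g_c$, each of cost $O(n^2)$, separated by powers of $S$. By Lemmas~\ref{lem:side} and~\ref{lem:long}, $\Psi$ thus has cost $O(qn^2)$.

\medskip
A \EM{move} is a permutation $S^{-i}gS^i$, where $g$ is a head permutation and $0\leq i<L$. The identity is a move, and so is the inverse of a move. We can make the product over a free round equal to any move, by using a single non-trivial head permutation in that round.

\begin{itemize}
\item[(1)] {\em Every gate is a product of at most $11$ moves.}

Exchanging a cell of $U$ with a cell of $Z$ is a move. A gate involves at most five cells outside $V$. With at most five such exchanges, it is therefore conjugate to a gate that involves only cells of $U\cup V$. The latter is a move, since a suitable power of $S$ brings its target into the head and preserves $U\cup V$. This proves (1).
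\end{itemize}

The product over a blocked round is even and has cost $O(n^5)$. By Lemma~\ref{lem:circuit} and (1), it is a product of $O(n^{10})$ moves. Likewise, $\Psi$ is a product of $O(qn^7)$ moves. So we can write $M^*$ as a word made of $O(qn^{10})$ imposed moves and of at least $T/(3n^3)-q$ blanks, where each blank may be filled with any move. For $\kappa$ large, the blanks outnumber the imposed moves and the moves of $\Psi$ together.

\medskip
As long as an imposed move remains, some imposed move is adjacent to a blank. Fill that blank with the inverse move, and erase both. At the end only blanks remain, and there are enough of them to spell $\Psi$. The unused ones are filled with the identity.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:machine}}]
Take the program of Lemma~\ref{lem:program}. By Lemmas~\ref{lem:network} and~\ref{lem:long}, the cycle lengths of $h$ are the terms of our list. If there is no extra term, we are done. Otherwise we must destroy the cycle $\Omega$ of $h$ that corresponds to $Y_t$.

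\medskip
Let $v^*=s'(v^\circ)$, and let
\[
X=\{(0,s(y))\mid y\in I\}=\{c=0,\ u=4,\ v=v^*\}.
\]
Let $\beta$ reset $u$ to $0$ on $X$ and fix all the other configurations. We show that $\tilde h=h\beta$ has the required properties. For $x\in X$, the images $h(x)$ and $\tilde h(x)$ can only differ on $U\cup\{C_1\}\subseteq\sigma(H)$, and $\beta$ involves only $C\cup V\cup U$. So $G(\tilde h)\subseteq G$ by (F2). Since $\beta$ only affects configurations with clock value $0\notin Q$, the network $\tilde h$ respects $Q$.

\medskip
We have $\tau=1$ on $I$. So $X\subseteq\Omega$, and the other cycles of $h$ are cycles of $\tilde h$. Let $J$ be the path of $\Omega$ from $x^*=(0,s(\min I))$ to $(0,s(\max I))$. By Lemma~\ref{lem:long}, the configurations of $J$ with clock value $0$ are exactly those of $X$. Thus $\beta(X)\cap J=\emptyset$.

\medskip
Furthermore, $\beta(x^*)=(0,(0,v^*,0))$ is not on $\Omega$. Indeed, if $E\neq\emptyset$, it lies on a short cycle. If $E=\emptyset$, then $t\geq2$ and $\beta(x^*)=(0,s(0))=h(e,0)$, which lies on the cycle corresponding to $Y_1$.

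\medskip
Now an orbit of $\tilde h$ starting in $\Omega\setminus J$ follows $\Omega$ up to $x^*$, and then enters another cycle of $h$. An orbit starting in $J$ reaches some $x\in X$, and then merges with the orbit of $\beta(x)\notin J$. So no configuration of $\Omega$ is periodic for $\tilde h$.
\end{proof}

\section{Random digraphs}\label{sec:random}

Let $\Delta=\lceil\sqrt n\,\rceil$. A $(k,\delta)$-frame is \EM{rich} if it satisfies the following two conditions.
\begin{itemize}
\item[(R1)] For all vertices $i_1,\dots,i_4$ and integers $t_1,\dots,t_4$, at least $\delta k+1$ vertices $j\in C$ satisfy $\sigma^{t_b}(j)\in N(i_b)$ for $b=1,\dots,4$.
\item[(R2)] For all vertices $i,j$, there is $d\in[\Delta]$ such that $\sigma^d(j)\in N(\sigma^d(i))$.
\end{itemize}
We show that with a rich frame all the arcs of $G$ can be made effective, and then that a random digraph has such a frame.

\subsection{Using every arc}

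The idea is to make an error in one cell, depending on many of its in-neighbors, and to correct it $d$ steps later at another vertex that sees the same information.

\begin{proposition}\label{pro:arcs}
Fix $\alpha,\delta>0$ and let $n$ be large. Suppose that $G$ has a rich $(k,\delta)$-frame with $k\geq\alpha n$. Then there is a reservable set $Q$ such that $G$ produces every $h\in F(n)$ that respects $Q$ and satisfies $G(h)\subseteq G$.
\end{proposition}

\begin{proof}
For $i\in[n]$ and $d\in[\Delta]$, let
\[
J_{i,d}=\{j\neq i\mid j\in N(\sigma(i))\text{ and }\sigma^d(j)\in N(\sigma^{d+1}(i))\},
\]
and choose a configuration $\xi^{i,d}\in\B^n$. Let $X_{i,d}$ be the set of configurations that agree with $\xi^{i,d}$ on $J_{i,d}$. For $b=1,2$, let $Q^b_{i,d}$ be the set of clock values that disagree with $\xi^{i,d}$ in at most $b$ cells of $J_{i,d}\cap C$.

\begin{itemize}
\item[(1)] {\em The $\xi^{i,d}$ can be chosen so that the sets $S^t(Q^2_{i,d})$, for $i\in[n]$, $d\in[\Delta]$ and $0\leq t<k$, are pairwise disjoint, and contain no busy value and no value of weight at most $\Delta+1$.}

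Choose them independently and uniformly at random. The set $S^t(Q^2_{i,d})$ consists of the clock values with at most two disagreements with the pattern $S^t\xi^{i,d}$ on the support $\sigma^t(J_{i,d})\cap C$. By (R1), this support shares at least $\delta k-1=\Omega(n)$ cells with any other support, with any set $K_{i'}$ and with any set $P_j$.

For two distinct triples $(i,d,t)$, each common cell of the supports compares two distinct random bits. Each bit occurs in at most two comparisons, so a third of the comparisons are independent. With probability $1-2^{-\Omega(n)}$, the two patterns thus disagree in at least five common cells, and the two sets are disjoint. With the same probability, a given pattern has at least $\Delta+4$ zeros and $\Delta+4$ ones on the intersection of its support with a given $K_{i'}$ or $P_j$. A union bound over polynomially many events proves (1).

\item[(2)] {\em The set $Q=\bigcup_{i,d}\bigcup_{t=0}^dS^t(Q^1_{i,d})$ is reservable.}

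Since $|J_{i,d}\cap C|\geq\delta k$, we have $|Q|\leq n^{O(1)}2^{(1-\delta)k}$. With (1), this gives (Q1). Let $c$ have weight at least $2$, and call $t$ (modulo $k$) bad if $S^tc$ or $S^tc+e$ is in $Q$. In that case $c\in S^{t'-t}(Q^2_{i,d})$ for some $i$, $d$ and $0\leq t'\leq d$. By (1), $c$ determines $t'-t$ modulo $k$. So there are at most $\Delta+1$ bad $t$, and if there is one then $c$ has weight more than $\Delta+1$. The number of $t$ with $(S^tc)_0=1$ is the weight of $c$, so one of them is not bad. This gives (Q2), and proves (2).
\end{itemize}

Let $h$ respect $Q$, with $G(h)\subseteq G$. By (1), the sets $S^t(X_{i,d})$ with $0\leq t\leq d+1$ are pairwise disjoint. Since $i\notin J_{i,d}$, the set $S^t(X_{i,d})$ is invariant under adding $e_{\sigma^t(i)}$. So we can define an involution $\pi$ by
\[
\pi(x)=\begin{cases}
x+e_{\sigma^t(i)}&\text{if }x\in S^t(X_{i,d})\text{ with }1\leq t\leq d,\\
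x&\text{otherwise.}
\end{cases}
\]
Let $h'=\pi h\pi$, which is isomorphic to $h$. Square brackets denote indicator functions.

\begin{itemize}
\item[(3)] {\em $h'(x)=h(x)+\sum_{i,d}\big([x\in X_{i,d}]\,e_{\sigma(i)}+[x\in S^d(X_{i,d})]\,e_{\sigma^{d+1}(i)}\big)$.}

Suppose that $x\in S^t(X_{i,d})$ with $0\leq t\leq d$. Then $h$ acts as $S$ on $x$ and on $\pi(x)$. The first application of $\pi$ changes cell $\sigma^t(i)$ unless $t=0$, and the second changes cell $\sigma^{t+1}(i)$ unless $t=d$. The two changes cancel when both occur, which gives the formula. For any other $x$ we have $\pi(x)=x$. Also $\pi$ fixes $h(x)$: since $h$ respects $Q$, the pre-image of $S^t(X_{i,d})$ is $S^{t-1}(X_{i,d})$ for $1\leq t\leq d$. This proves (3).
\end{itemize}

The two indicators in (3) depend only on $J_{i,d}\subseteq N(\sigma(i))$ and on $\sigma^d(J_{i,d})\subseteq N(\sigma^{d+1}(i))$ respectively. Hence $G(h')\subseteq G$.

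\medskip
Conversely, consider an arc of $G$ from $j$ to $\sigma(i)$. We have $h'_{\sigma(i)}(x)=x_i+1$ on each set $X_{i,d}$. If $j=i$, this shows that the arc is in $G(h')$. Otherwise, (R2) gives $d$ with $j\in J_{i,d}$. Take $x\in X_{i,d}$ and $x'=x+e_j$. Then $x'\notin X_{i,d}$ and $x'_C\in Q^1_{i,d}\subseteq Q$. By (1), all the indicators in (3) vanish at $x'$. So $h'(x')=Sx'$, and $h'_{\sigma(i)}(x')=x_i\neq h'_{\sigma(i)}(x)$. Thus $G(h')=G$.
\end{proof}

\subsection{Finding a rich frame}

\begin{lemma}\label{lem:random}
For every $0<p<1$ there are $\alpha,\delta>0$ such that, w.h.p., $\D(n,p)$ has a rich $(\lfloor\alpha n\rfloor,\delta)$-frame.
\end{lemma}

\begin{proof}
Let $\bar p=p/3$, $\alpha=\bar p^{41}/20$, $\delta=\bar p^4/30$ and $k=\lfloor\alpha n\rfloor$. Let $m$ be the least odd integer above $\sqrt n$. Conditions (F1)--(F5), (R1) and (R2) are preserved when arcs are added. So it suffices to satisfy them in the union of three independent copies $G_1,G_2,G_3$ of $\D(n,\bar p)$.

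\medskip
We first use $G_1$ to place $U$, $C$, $A$, $W$ and $Z_0,\dots,Z_{2m+1}$, which are at most $7k$ positions. By Chernoff's inequality and a union bound, w.h.p. every set of at most $20$ vertices has the following property: at least $\bar p^{41}n/2\geq10k$ other vertices have a loop and are joined in both directions to every vertex of the set. Order the positions with the nine positions of $\sigma(H)$ first. Each position is joined, by the arcs that (F1)--(F4) require, to at most $20$ earlier ones. So we can place them greedily.

\medskip
Next, w.h.p. $G_2$ induces a Hamiltonian digraph on the remaining vertices \cite{Fr88}. Fix a Hamiltonian cycle of it. For each arc $(i,j)$ of this cycle, independently with probability $\bar p^2$, the digraph $G_2$ has arcs from $Z_{2m+1}$ to $j$ and from $i$ to $Z_0$. W.h.p. this happens for some arc, and we can complete $Z$. Now (F1)--(F4) hold, and $\sigma$ is independent of $G_3$.

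\medskip
We obtain the other conditions from $G_3$. Fix the parameters of (R1); only the $t_b$ modulo $k$ matter. The event attached to $j\in C$ involves at most four arcs, and each arc is involved in at most four of these events. So at least $k/13$ of the events are independent, each with probability at least $\bar p^4$. With probability $1-2^{-\Omega(n)}$, at least $\bar p^4k/26\geq\delta k+1$ of them occur. A union bound gives (R1), which implies the size conditions in (F5).

\medskip
A vertex outside $O$ lies in no $P_j$ with probability at most $(1-\bar p^2)^m$, so the rest of (F5) holds w.h.p. Finally, (R2) follows from (F2) when $i,j\in U$. For any other pair, the $\Delta$ arcs that it mentions are distinct, and they are all absent with probability at most $(1-\bar p)^\Delta$. A last union bound gives (R2).
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:perm}}]
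Take $\alpha,\delta$ from Lemma~\ref{lem:random}, and let $\varepsilon=\alpha/3$ and $k=\lfloor\alpha n\rfloor$. W.h.p., $G=\D(n,p)$ has a rich $(k,\delta)$-frame. Let $Q$ be given by Proposition~\ref{pro:arcs}. For large $n$, every list as in Theorem~\ref{thm:main} satisfies the hypotheses of Proposition~\ref{pro:machine}. This gives a network $h$ with the prescribed limit cycles, and $G$ produces $h$ by Proposition~\ref{pro:arcs}. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:perm} is the case where $p=1/2$ and the lengths sum to $2^n$.
\end{proof}

\section{Typical dynamics and in-degree}\label{sec:degree}

We use two simple estimates. First, the expected number of cycles of a random permutation of $\B^n$ is at most $n+1$, so w.h.p. it has at most $n^2$ cycles. Second, the number of networks whose interaction graph has maximum in-degree at most $d\leq n$ is at most
\begin{equation}\label{eq:count}
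\left(\binom nd2^{2^d}\right)^n.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:typical}}]
The statement on permutations follows from Theorem~\ref{thm:perm} and the first estimate. For the other statement, let $q=2^n$. An isomorphism class contains at most $q!$ of the $q^q$ networks, a proportion $O(\sqrt q\,\exp(-q))$. For $d=\lfloor n-\log n\rfloor-1$, the bound \eqref{eq:count} is at most $2^{n^2+q/2}$. Hence w.h.p. a random $f$ has $\deg(f)>d$. Every digraph in $\G(f)$ then has a vertex of in-degree more than $d$, and almost no digraph has such a vertex.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:degree}}]
Let $f$ be a permutation with $r$ cycles, and let $k=\lceil2\kappa\log(rn)\rceil$. If $k>n/20$, then $\deg(f)\leq n<20k$. Otherwise, take any partition of $[n]$ with the sizes of a frame, and an odd integer $m$ between $n/5$ and $n/4$. Distribute the vertices of $Y\setminus O$ among the sites, at most five to each. Let $G$ consist of the arcs required by (F1)--(F4), together with:
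\begin{itemize}
\item all the arcs from $C$ to $A_{i+1}$, for each odd $i$;
\item all the arcs to $Z_{2j}$ and $Z_{2j+1}$ from $C$ and from the vertices given to $O_j$, for each $j\in[m]$.
\end{itemize}
Then $G$ has a $(k,1/2)$-frame and maximum in-degree $6k+6$. Proposition~\ref{pro:machine}, with $Q=\emptyset$, gives $h\sim f$ with $G(h)\subseteq G$. So $\deg(f)=O(\log(rn))$, which is $O(\log n)$ for almost all permutations.

\medskip
For the lower bound, we use the theorem of Erd\H os and Tur\'an \cite{ET}: the natural logarithm of the order of a random permutation of $q$ points is w.h.p. $(\frac12+o(1))\ln^2q$. With $q=2^n$, the order is thus w.h.p. at least $2^{n^2/3}$. The centralizer of a permutation contains its powers, so an isomorphism class of that order contains at most a proportion $2^{-n^2/3}$ of the permutations. For $d=\lfloor\log n\rfloor-2$, the bound \eqref{eq:count} is at most $2^{n^2/4+n\log^2n}$. Hence w.h.p. $\deg(f)\geq d+1>\log n-2$.
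\end{proof}

\section{Concluding remarks}\label{sec:conclu}

\begin{itemize}
\item
Our constant $\varepsilon$ is very small, and its best value is unknown. For $p<1/2$ it cannot exceed $p$. Indeed, for $r\leq2^{n/2}$ there are at least $2^{r-1}$ non-isomorphic permutations with at most $r$ cycles: take any subset of $[r-1]$ as cycle lengths, and add one long cycle. But w.h.p. $\D(n,p)$ is the interaction graph of at most $2^{2^{(p+o(1))n}}$ networks. Does Theorem~\ref{thm:perm} hold in $\D(n,p)$ for every $\varepsilon<p\leq 1/2$?
\item
By Theorem~\ref{thm:degree}, a typical permutation is produced by some digraph with $O(n\log n)$ arcs. How fast can $p$ tend to $0$ if $\D(n,p)$ is still to produce almost all permutations? Is $p$ of order $(\log n)/n$ enough?
\item
Theorem~\ref{thm:main} prescribes the limit cycles but not the transient part of the dynamics, and Theorem~\ref{thm:typical} shows that the latter cannot be arbitrary. Which non-bijective networks are almost universal? The same questions can be asked over larger alphabets, which we have not treated.
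\end{itemize}

\end{document}
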